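# Fair Division Meets Weighted Scheduling: Approximate Envy-Freeness without Waste

Claude

*Autonomous unpublished manuscript*

## Abstract

Weighted intervals are to be assigned to $m$ identical machines, fairly and without overlaps. A schedule is *maximal* if no rejected interval fits on any machine. For three or more machines, maximal schedules that are envy-free up to one item (EF1) were known only for very restricted conflict graphs, such as paths.

We prove that every instance, with arbitrary weights and any number of machines, has a maximal schedule that is envy-free up to three items and retains a third of the optimal weight. For unit-length intervals we obtain EF1 together with Pareto optimality. In fact, we determine all conflict graphs on which these two properties are always compatible: those with no induced claw and no induced even cycle of length at least six. We also obtain maximal EF1 schedules for all unweighted instances and all instances of maximum degree at most $m$.

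Without maximality, we show that the price of EF1 for arbitrary weights is exactly $2-\frac1m$. Online, we give a $(3+2\sqrt2)$-competitive EF1 algorithm for weighted unit-length intervals. Whether "three items" can always be replaced by "one item" remains open.

## 1 Introduction

A hospital that staffs shifts, or a courier service that hands out deliveries, solves an interval scheduling problem. Each task occupies a fixed time window and carries a payment, and each worker can do one task at a time. The operator wants valuable tasks to be served, while the workers want comparable pay.

Borst, Shahkarami, and Vaish [6] formalized this tension by treating machines as agents and imposing *envy-freeness up to one item* (EF1) as a constraint. With unit weights, they showed that EF1 costs a factor of at most $\frac32$ offline, which is asymptotically tight, and exactly $2-\frac1m$ for deterministic online algorithms. With $k$ distinct weights, their offline bound is $\frac32k$.

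A bound on the total loss does not prevent an obvious kind of waste: a fair schedule may reject a task even though some worker is idle throughout it. Schedules that never do this are called *maximal*. Maximal EF1 schedules exist for two machines. For more machines, existence was known only in special cases, such as paths [11, 12]. This leads to the question we study.

> *Can weighted intervals be scheduled fairly on any number of machines without wasting work?*

### 1.1 Our Contributions and Techniques

**Fairness without Waste.** Our main theorem answers the question for all instances, with three items in place of one. A single rule gives a schedule that is maximal, envy-free up to three items (EF3), and within a factor of $3$ of the optimum. To our knowledge, no bound on the number of items was known for general intervals, even on three machines.

We obtain EF1 itself for large classes of instances. For unit-length intervals, every leximin schedule is EF1 and Pareto optimal, and we characterize the conflict graphs with this guarantee. A maximal EF1 schedule also exists unless some interval both overlaps more than $m$ others and strictly contains a lighter one. This yields a vertex-weighted Hajnal–Szemerédi theorem for interval graphs.

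**The Cost of Fairness with Weights.** The price of EF1 for arbitrary weights is exactly $2-\frac1m$, and it is attained in polynomial time. We also give a constant-competitive online EF1 algorithm for weighted unit-length intervals, a case left open in [6].

| Instances (any $m$) | Previous work | This paper |
|---|---|---|
| Arbitrary | maximal and EF1 for $m=2$ [12] | maximal, EF3, price at most $3$ (T. 1) |
| Unit-length | maximal and EF1 on paths [12] | Pareto optimal and EF1 (T. 2) |
| Unweighted, or degree at most $m$ | maximal and EF1 on unweighted trees, or with components of size at most $m$ [11, 12] | maximal and EF1 (T. 3) |
| Arbitrary, price of EF1 | at most $\frac32k$ for $k$ weights [6] | exactly $2-\frac1m$ (T. 4, 5) |
| Unit-length, online EF1 | open [6] | ratio $3+2\sqrt2$ (T. 6) |

*Table 1: Summary of results. Weights are arbitrary unless stated otherwise.*

**Technical Overview.** Two machines can be rebalanced by exchanging their schedules from some time onward and dropping an interval that crosses that time. Maximality may then force the dropped interval onto a third machine, creating new envy. We therefore need an objective that improves under both rebalancing and insertion.

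For unit-length intervals, the sorted vector of loads is such an objective. The reason is that two *consecutive* exchange points can be compared so that the dropped interval cancels. This fails only when a long interval on the poorer machine overlaps three intervals on the richer one.

In that case, fairness may require both loads to decrease, so no objective that increases with the loads can work. We instead *discount* the heaviest interval of each machine. If the poorer machine has only light intervals, dropping one is cheap. If it has a heavy interval, its discounted value is far below its load, and this difference pays for the drop.

### 1.2 Related Work

Hummel and Hetland [16] studied complete fair allocations under conflict constraints. Li, Li, and Zhang [18] studied fair interval scheduling with heterogeneous agents and obtained Pareto optimality with a multiplicative relaxation of EF1.

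The closest work concerns maximal EF1 allocations [11, 12, 17]. These exist for two agents on every graph. On general graphs they can fail to exist for four or more agents with identical additive valuations. The positive result for many agents on a path uses the cycle-plus-triangles theorem. The incompatibility of EF1 and Pareto optimality on a path in [11, 12] is for chores, whereas our Pareto optimality result is for goods.

Hajnal and Szemerédi [14] proved that $\Delta+1$ colors suffice to color a graph of maximum degree $\Delta$ equitably; see [9] for unweighted interval graphs. With weights, general graphs can require $3\Delta/2$ colors [3]. Further degree-based results appear in [15, 19], and matroid constraints with identical additive valuations are treated in [4].

Several ingredients of our proofs come from earlier work. Suffix exchanges between two machines are used in [6, 12, 17], and exchanges along two-colored paths in claw-free graphs in [21]. Leximin with a cardinality tie-break is due to Plaut and Roughgarden [20]. Theorem 4 adapts the technique of handing out pieces of optimal bundles and letting agents claim envied unallocated sets [2, 7, 8]. Theorem 6 uses geometric preemption, as in Woeginger [22]. For online unit-length scheduling without fairness, see [13].

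## 2 Preliminaries

**Interval Scheduling Model.** An instance consists of $m$ machines and $n$ intervals $x=[s_x,e_x)\subseteq[0,T]$, each with positive length and weight $w(x)\ge0$. A set of intervals is *feasible* if its members are pairwise disjoint. A *schedule* $S=(S_1,\dots,S_m)$ consists of feasible sets with no interval in common. The *load* of machine $i$ is $w(S_i)$, and $w(S)$ is the total load. We write $\mathrm{OPT}$ for the maximum total load.

The *conflict graph* joins overlapping intervals. Schedules are defined in the same way for any graph, with independent sets as the feasible sets. An instance is *proper* if no interval strictly contains another. Unit-length instances are proper.

**Fairness Notions.** Let $\mathrm{top}_k(X)$ be the total weight of the $k$ heaviest members of $X$, or of all of them if $|X|<k$. Put
$$h(X)=\mathrm{top}_1(X),\qquad w^-(X)=w(X)-h(X).$$
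Both $w$ and $w^-$ are monotone under inclusion. A schedule is *EF$k$* if $w(S_i)\ge w(S_j)-\mathrm{top}_k(S_j)$ for all $i,j$. Since machines are identical, this condition is the same whether intervals are goods or chores.

**Performance Measures.** A schedule is *maximal* if every rejected interval overlaps an interval on every machine. It is *Pareto optimal* if no other schedule increases some load without decreasing another. The *maximin value* is the largest minimum load of any schedule. The *price of fairness* [5] is the worst-case ratio between $\mathrm{OPT}$ and the weight of the best EF1 schedule.

**Leximin Schedules.** Suppose each feasible set has a key in a totally ordered set. A schedule is *leximin* for this key if its vector of keys, sorted increasingly, is lexicographically largest. If no key is specified, the key is the load.

**Observation 1.** *The sorted vector increases lexicographically if one key increases, or if two keys are replaced by keys that both exceed the smaller of the two.*

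## 3 Offline Scheduling without Waste

### 3.1 Maximal EF3 Scheduling

**Theorem 1 (Arbitrary Intervals and Weights).** *Every instance has a maximal EF3 schedule $S$ with $w(S)\ge\mathrm{OPT}/3$ in which every load is at least half the maximin value.*

***Discounted-Leximin* Rule.** Define
$$u(X)=\max\{w^-(X),\,w(X)/2\},\qquad \kappa(X)=\bigl(u(X),\,w(X),\,|X|\bigr),$$
and order the keys $\kappa$ lexicographically. The rule selects a leximin schedule for $\kappa$.

We first isolate the exchange used throughout this section.

**Lemma 1 (Switching Lemma).** *Let $A,B$ be feasible sets with no common member. Let $\varphi$ be a monotone set function with $\varphi(A)\le\theta<\varphi(B)$. Then there are feasible sets $X,X',Y\subseteq A\cup B$, an interval $b\in B$, and a set $D\subseteq A$ such that:*

1. *$X\cap Y=\emptyset$ and $\varphi(X')\le\theta<\varphi(X)$;*
2. *the sets $X'$, $Y$, $\{b\}$, and $D$ partition $A\cup B$;*
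3. *either $D=\emptyset$, or $D=\{x\}$, where $b$ has both a predecessor and a successor in $B$ and $x$ overlaps both. In the latter case, $x$ strictly contains $b$.*

*Proof.* By monotonicity, $B\neq\emptyset$. List its members from left to right as $b_j=[s_j,e_j)$ for $1\le j\le k$, and put $e_0=-\infty$ and $s_{k+1}=+\infty$. Define
$$X_j=\{a\in A:e_a\le s_j\}\cup\{b_j,\dots,b_k\}\qquad(1\le j\le k+1),$$
$$Y_j=\{b_1,\dots,b_{j-1}\}\cup\{a\in A:s_a\ge e_{j-1},\ e_a>s_{j+1}\}\qquad(1\le j\le k).$$
These sets are feasible, and $X_j\cap Y_j=\emptyset$.

Since $X_1\supseteq B$ and $X_{k+1}=A$, some $j$ satisfies $\varphi(X_{j+1})\le\theta<\varphi(X_j)$. Take $X=X_j$, $X'=X_{j+1}$, $Y=Y_j$, and $b=b_j$. The sets $X'$, $Y$, and $\{b\}$ are pairwise disjoint, and they omit exactly
$$D=\{a\in A:s_a<e_{j-1},\ e_a>s_{j+1}\}.$$
If $D\ne\emptyset$, then $1<j<k$, and each member of $D$ overlaps $b_{j-1}$ and $b_{j+1}$ and strictly contains $b_j$. As $A$ is feasible, $|D|\le1$. ∎

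The next lemma shows that any violation of EF3 allows an improvement.

**Lemma 2 (Exchange Lemma).** *Let $A,B$ be feasible sets with no common member, and suppose $w(B)>w(A)+\mathrm{top}_3(B)$. Then $A\cup B$ contains two feasible sets with no common member whose keys both exceed $\kappa(A)$.*

*Proof.* The hypothesis implies $|B|\ge4$. Let $g_1\ge g_2\ge\cdots$ be the weights in $B$. Put $\eta=h(A)$, $\alpha=w^-(A)$, and $W=w(A)+w(B)$. Then
$$W>2\alpha+2\eta+g_1+g_2+g_3. \tag{1}$$

**Case 1: $u(A)=w(A)/2$.** We discard $A$ and split $B$. Order $B$ arbitrarily, and let $X$ be the shortest prefix with $w^-(X)>w(A)/2$. It exists because $w^-(B)>w(A)$. Let $b$ be its last member, and put $X'=X\setminus\{b\}$ and $Y=B\setminus X$. Then
$$w(B)=w^-(X')+w^-(Y)+h(X')+w(b)+h(Y)\le \tfrac12w(A)+w^-(Y)+\mathrm{top}_3(B).$$
Hence $w^-(Y)>w(A)/2$, and both $u(X)$ and $u(Y)$ exceed $u(A)$.

In the remaining cases, we may assume $u(A)=\alpha$.

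**Case 2: $\eta\le g_3$.** Apply Lemma 1 with $\varphi=w^-$ and $\theta=\alpha$, so that $w^-(X)>\alpha$. The quantity $h(X')+h(Y)+w(b)$ is the weight of at most three distinct members of $A\cup B$. Since $\eta\le g_3$, it is at most $g_1+g_2+g_3$. Also $w(D)\le\eta$. The partition in Lemma 1 therefore gives
$$W\le\alpha+w^-(Y)+g_1+g_2+g_3+\eta.$$
By (1), $w^-(Y)>\alpha$, so $X$ and $Y$ are as required.

**Case 3: for some $x\in A$, the members of $B$ contained in $x$ have total weight greater than $w(x)$.** Choose an inclusion-minimal set $Z$ of these members with $w(Z)>w(x)$. The sets
$$X=(A\setminus\{x\})\cup Z,\qquad Y=B\setminus Z$$
are feasible, and $w(X)>w(A)$.

If $h(X)\le\eta$, then $w^-(X)>\alpha$. Otherwise some $z\in Z$ has $w(z)>\eta\ge w(x)$. Minimality then gives $Z=\{z\}$, so $w^-(X)=w(A)-w(x)\ge\alpha$. Either way $u(X)\ge u(A)$ and $w(X)>w(A)$, so $\kappa(X)>\kappa(A)$.

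For any $z\in Z$, minimality also gives $w(Z)\le\eta+w(z)$. Therefore
$$w^-(Y)\ge w(B)-\eta-w(z)-h(Y)\ge w(B)-\eta-g_1-g_2>\alpha.$$

**Case 4: $\eta>g_3$, and Case 3 does not apply.** Here we exchange only at times that do not cut an interval of $A$. Let $t_0<\dots<t_r$ be those endpoints of members of $A\cup B$ that lie in the interior of no member of $A$. Define
$$P_i=\{a\in A:e_a\le t_i\}\cup\{b\in B:s_b\ge t_i\},$$
$$Q_i=\{b\in B:e_b\le t_i\}\cup\{a\in A:s_a\ge t_i\}.$$
These sets are feasible, $P_i\cap Q_i=\emptyset$, $P_0=B$, and $P_r=A$. Choose $i$ with $w^-(P_{i+1})\le\alpha<w^-(P_i)$. It suffices to prove $w^-(Q_i)>\alpha$.

Let $J=[t_i,t_{i+1})$, and let $R$ be the set of members of $B$ that meet $J$. The sets $B\cap P_{i+1}$, $B\cap Q_i$, and $R$ partition $B$. Every member of $A$ lies in $P_{i+1}\cup Q_i$. By the choice of the times, there are two possibilities.

- *$J$ meets no member of $A$.* Then no endpoint lies in the interior of $J$. Every member of $R$ thus contains $J$, so $|R|\le1$.
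- *$J$ coincides with some $x\in A$.* Then $x$ belongs to both $P_{i+1}$ and $Q_i$. All but at most two members of $R$ are contained in $x$, and those contained in $x$ weigh at most $w(x)$ in total.

In both situations there is a set $R'\subseteq R$ with $|R'|\le2$ and
$$w(P_{i+1})+w(Q_i)\ge W-w(R').$$
Now $w(R')+h(P_{i+1})+h(Q_i)$ is a sum of at most four interval weights. Some number $q\le2$ of them come from $A$, and the others come from distinct members of $B$. Since $g_4\le g_3<\eta$, the sum is at most
$$q\eta+\mathrm{top}_{4-q}(B)\le 2\eta+g_1+g_2.$$
Thus $w^-(Q_i)\ge W-\alpha-2\eta-g_1-g_2$, which exceeds $\alpha$ by (1). ∎

*Proof of Theorem 1.* Let $S$ be the schedule selected by Discounted-Leximin.

**Maximality.** Adding an interval to a machine strictly increases its key. By Observation 1, no interval can be added.

**Fairness.** Suppose two machines hold $A$ and $B$ with $w(B)>w(A)+\mathrm{top}_3(B)$. Then $u(B)\ge w^-(B)>w(A)\ge u(A)$, so $A$ has the smaller key. Replacing $A$ and $B$ by the sets from Lemma 2 contradicts the choice of $S$, by Observation 1.

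**Efficiency.** Let $\lambda=\min_i u(S_i)$. Every load is at least $\lambda$. Any feasible set $Z$ of rejected intervals has $u(Z)\le\lambda$, since otherwise it could replace the set with the smallest key. Hence $w(Z)\le2\lambda$. Applying this to the rejected part of each machine of an optimal schedule gives
$$\mathrm{OPT}\le w(S)+2m\lambda\le3w(S).$$
Finally, let $\mu$ be the maximin value. A schedule attaining it has $u\ge\mu/2$ on every machine, so $\lambda\ge\mu/2$. ∎

### 3.2 Pareto Optimal EF1 Scheduling

We next determine when no discount is needed. A *claw* is the graph $K_{1,3}$.

**Theorem 2 (EF1 and Pareto Optimality).** *For every graph $G$, the following are equivalent.*

1. *$G$ has no induced claw and no induced even cycle of length at least six.*
2. *For all $m$ and all nonnegative weights, every leximin schedule on $G$ is EF1.*
3. *For all $m$ and all nonnegative weights, some schedule on $G$ is EF1 and Pareto optimal.*

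*Proof.* Leximin schedules are Pareto optimal, so (2) implies (3).

**(1) implies (2).** Suppose two machines hold $A$ and $B$ with $w^-(B)>\tau:=w(A)$. By Observation 1, it suffices to find two disjoint independent subsets of $A\cup B$, each of weight greater than $\tau$.

The graph $G[A\cup B]$ is bipartite and claw-free, so it has maximum degree at most two. By (1), its components are paths and $4$-cycles. For a $4$-cycle with $a,a'\in A$ and $b,b'\in B$, let
$$\delta=w(b)+w(b')-w(a)-w(a').$$
If $0<\delta\le h(B)$, exchanging the two sides of the cycle makes both loads exceed $\tau$. If $\delta>h(B)$, then $w(b)>w(a)+w(a')$, and we can use $(A\setminus\{a,a'\})\cup\{b\}$ and $B\setminus\{b\}$.

We may therefore assume $\delta\le0$ for every $4$-cycle. Let $A_1,B_1$ be the parts of $A,B$ on the cycles, and let $A_0,B_0$ be the remaining parts. Then $w(A_1)\ge w(B_1)$, so $\theta=\tau-w(B_1)$ satisfies $w(A_0)\le\theta<w(B_0)$.

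A disjoint union of paths is an interval graph, so Lemma 1 applies to $A_0,B_0$ with $\varphi=w$. No vertex has three neighbors, so $D=\emptyset$. We obtain $w(X\cup B_1)>\tau$ and
$$w(Y\cup A_1)\ge w(A_0)+w(B_0)-\theta-h(B)+w(A_1)=w^-(B)>\tau.$$
These two sets are disjoint and independent, as required.

**(3) implies (1).** Suppose $G$ contains a forbidden induced subgraph. Take $m=2$ and give weight zero to all vertices outside that subgraph.

For a claw, give weight $3$ to the center and weight $2$ to each leaf. In every schedule, the smaller load is at most $3$ and the larger is at most $6$. The loads $(3,6)$ are attainable, so every Pareto optimal schedule has these loads in some order. Such a schedule is not EF1, because $6-2>3$.

For a cycle of length $2k\ge6$, alternate the weights $k$ and $k+2$. No load exceeds $k(k+2)$. We claim that the smaller load never exceeds $k^2$.

- If at most one cycle vertex is rejected, the accepted cycle vertices induce a connected bipartite graph. One machine then receives only light vertices of the cycle.
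- If at least two are rejected, the total load is at most $k(2k+2)-2k=2k^2$.

Thus every Pareto optimal schedule has loads $k^2$ and $k(k+2)$. It is not EF1, because $(k-1)(k+2)>k^2$. ∎

**Corollary 1.** *Every proper instance has a maximal, Pareto optimal, EF1 schedule that attains the maximin value and has weight at least $\mathrm{OPT}/2$.*

*Proof.* The conflict graph has no induced claw and no induced cycle of length at least four. Choose a leximin schedule with as many intervals as possible. It is maximal and attains the maximin value $\mu$, and Theorem 2 applies. Every feasible set of rejected intervals weighs at most $\mu$, so $\mathrm{OPT}\le w(S)+m\mu\le2w(S)$. ∎

### 3.3 Maximal EF1 Scheduling

Claws can rule out Pareto optimality, but they often still permit maximality. Call an interval *critical* if it overlaps more than $m$ other intervals and strictly contains an interval of strictly smaller weight.

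**Theorem 3 (Maximal EF1).** *Every instance without critical intervals has a maximal EF1 schedule. This includes all unweighted instances and all instances whose conflict graph has maximum degree at most $m$.*

*Proof.* We may assume that all weights are positive. Indeed, adding $\varepsilon>0$ to every weight creates no critical interval. Some schedule then works for arbitrarily small $\varepsilon$, and it remains EF1 in the limit.

The intervals of a machine divide $[0,T]$ into idle *gaps*, possibly of length zero. Let $\Phi$ be the sum of the squared gap lengths over all machines. Inserting an interval of length $\ell$, with gaps $p$ and $q$ remaining on its two sides, decreases $\Phi$ by
$$F_\ell(p,q)=(p+\ell+q)^2-p^2-q^2.$$
This quantity is positive and strictly increasing in $p$ and $q$.

Call a machine *light* if its load is minimum. Choose a schedule by the following criteria, in order:

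1. maximize the minimum load $\tau$;
2. minimize the number of light machines;
3. minimize the total length of the intervals on light machines;
4. minimize $\Phi$.

An insertion on a light machine would improve (1) or (2), and any other insertion would improve (4). The schedule is therefore maximal.

Suppose it is not EF1. Then a light machine holds $A$, and another machine holds $B$ with $w^-(B)>\tau$. Apply Lemma 1 with $\varphi=w$ and $\theta=\tau$. If $D=\emptyset$, then $w(X)>\tau$ and $w(Y)\ge w(B)-w(b)>\tau$, which improves (1) or (2). Hence $D=\{x\}$. Note that $B\setminus\{b\}$ still has load greater than $\tau$.

**Case 1: $w(b)\ge w(x)$.** Reject $x$ and move $b$ into its place. If $w(b)>w(x)$, this improves (1) or (2). Otherwise it improves (3), since $b$ is shorter than $x$.

**Case 2: $w(b)<w(x)$.** Since $x$ is not critical, it overlaps at most $m$ other intervals, at least three of which belong to $B$. Hence $m\ge3$, and one of the other $m-2$ machines is idle throughout $x$. Move $b$ to that machine. If that machine was light, this improves (1) or (2).

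Otherwise (1)–(3) are unchanged. Let $p,q$ be the gaps beside $b$ before the move, and let $p',q'$ be those after it. Since $x$ overlaps both neighbors of $b$ in $B$, we have $p'>p$ and $q'>q$. Writing $\ell$ for the length of $b$, the change in $\Phi$ is $F_\ell(p,q)-F_\ell(p',q')<0$, which improves (4).

Each case contradicts the choice of the schedule. ∎

If the maximum degree is less than $m$, a maximal schedule rejects nothing. This gives the following statement, which is false for general graphs [3].

**Corollary 2 (Weighted Equitable Coloring).** *Every interval graph with nonnegative vertex weights and maximum degree less than $m$ has a proper $m$-coloring whose color classes are EF1.*

## 4 The Price of EF1

We now require EF1 on all instances and drop maximality.

### 4.1 Upper Bound

**Theorem 4 (Offline EF1 Upper Bound: Arbitrary Weights).** *An EF1 schedule $S$ with $\mathrm{OPT}\le(2-\frac1m)\,w(S)$ can be computed in polynomial time.*

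***Fill-and-Move* Algorithm.** Compute an optimal schedule in polynomial time [1], and call its $m$ feasible sets *layers*. Each machine is attached to one layer and holds intervals only from that layer. Initially, machine $i$ is empty and attached to layer $i$. Repeatedly choose a machine of minimum load $\tau$ and apply the first possible step.

1. **Fill.** If its layer has an unassigned interval, give it one such interval.
2. **Move.** If another layer has unassigned weight greater than $\tau$, release the machine's intervals and attach it to that layer. Give it unassigned intervals from that layer, one at a time, until its load exceeds $\tau$.
3. **Stop.** Return the current schedule.

*Proof of Theorem 4.* No step decreases a load. Each machine's load without its most recent interval is therefore at most the current minimum load, so the schedule is EF1.

A machine leaves a layer only when that layer has no unassigned interval. Immediately afterwards, the layer's unassigned weight equals the value of $\tau$ at that step. From then on, its unassigned weight never exceeds the current minimum load, so no machine enters it again. All arrivals at a layer thus precede all departures, and there are at most $m^2$ Move steps. There are at most $n$ consecutive Fill steps, so the running time is polynomial.

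At termination, one layer has no unassigned interval, and every other layer has unassigned weight at most $\tau\le w(S)/m$. Hence
$$\mathrm{OPT}\le w(S)+(m-1)\tau\le\Bigl(2-\frac1m\Bigr)w(S).\qquad∎$$

Apart from computing the initial schedule, the proof uses only that subsets of feasible sets are feasible. The bound on the price therefore holds for every common downward-closed constraint.

### 4.2 Lower Bound

The matching instance is a reweighting of the long-and-short construction in [6].

**Theorem 5 (Offline EF1 Lower Bound: Two Weights).** *For every $m$, the price of EF1 is at least $2-\frac1m$, even with only two distinct weights.*

*Proof.* Take $m-1$ copies of $[0,1)$, each of weight $1$. Add $mN$ short intervals that partition $[0,1)$, each of weight $1/N$. All intervals can be scheduled, so $\mathrm{OPT}=2m-1$.

A schedule with no long interval has weight at most $m$. If an EF1 schedule uses a long interval, the machine holding it has load exactly $1$, and so every load is at most $1+1/N$. Thus every EF1 schedule has weight at most $m(1+1/N)$. Let $N\to\infty$. ∎

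## 5 Online EF1 Scheduling

We use the model of [6]. Intervals arrive in order of start time, and each is assigned or rejected on arrival. A running interval may be revoked, in which case it is lost. The schedule, including running intervals, must be EF1 at all times.

### 5.1 Online EF1 Algorithm

**Theorem 6 (Online EF1 Upper Bound: Proper Instances).** *On proper instances with arbitrary weights, a deterministic online algorithm maintains EF1 and returns a schedule $S$ with $\mathrm{OPT}\le(3+2\sqrt2)\,w(S)$.*

***Lightest-Preempt* Algorithm.** Let $r=1+\sqrt2$. Offer each arriving interval $z$ to one machine of minimum load. If that machine is idle, it accepts $z$. If it is running $x$ and $w(z)>r\,w(x)$, it replaces $x$ by $z$. Otherwise $z$ is rejected, and we say that $x$ *blocks* $z$.

*Proof of Theorem 6.* Loads never decrease, and only machines of minimum load receive intervals. Each load without its most recent interval is therefore at most the current minimum load, so EF1 is maintained.

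**Accepted intervals.** The intervals that are ever accepted form replacement chains. Along each chain, weights grow by a factor greater than $r$, and the last interval is kept. Their total weight is thus at most $\frac r{r-1}w(S)$.

**Rejected intervals.** Let $\tau_z$ be the minimum load just before $z$ is processed. After accepting $x$, a machine has load at least $\tau_x+(1-1/r)w(x)$. If $x$ later blocks $z$, this load equals $\tau_z$. Hence
$$w(z)\le r\,w(x)\le\frac{r^2}{r-1}(\tau_z-\tau_x). \tag{2}$$

Fix a machine of an optimal schedule, and consider its intervals that the algorithm rejects on arrival. Let $z'$ and $z$ be consecutive ones, and let $x$ block $z$. Then $e_x>s_z\ge e_{z'}$. Since the instance is proper, $s_x>s_{z'}$, and so $\tau_x\ge\tau_{z'}$.

The bounds (2) therefore telescope along this machine, to at most $\frac{r^2}{r-1}$ times the final minimum load. That load is at most $w(S)/m$. Summing over the $m$ optimal machines and adding the accepted intervals gives
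$$\mathrm{OPT}\le\frac{r^2+r}{r-1}\,w(S)=(3+2\sqrt2)\,w(S).\qquad∎$$

### 5.2 Lower Bound

With nested intervals, fairness alone can make the ratio unbounded.

**Theorem 7 (Online EF1 Lower Bound).** *For every $m\ge2$, no deterministic online EF1 algorithm has a finite competitive ratio for arbitrary weights, even on inputs that fit entirely on two machines.*

*Proof.* Release $[0,1)$ with weight $1$. If it is rejected, stop. Otherwise release, from left to right, $N^2$ disjoint intervals inside it, each of weight $1/N$. Stop releasing as soon as the long interval is revoked.

If it is revoked, its machine then has load at most $1/N$. By EF1, the total load is at most $2m/N$, whereas $\mathrm{OPT}\ge1$. If it is never revoked, EF1 bounds the total load by $m(1+1/N)\le2m$, whereas $\mathrm{OPT}\ge N$. In both cases the ratio is at least $N/(2m)$, and $N$ is arbitrary. ∎

## 6 Discussion

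Weighted intervals can always be scheduled maximally, with envy bounded by three items and a constant loss in total weight. We have not shown that one item always suffices. By Theorem 3, any counterexample must contain a critical interval. By Theorem 2, a general proof cannot rely on an objective that is strictly increasing in the loads.

Theorems 1–3 are existence results, and we do not know how to find their schedules in polynomial time. They also assume that all machines value intervals identically. Finally, for weighted unit-length intervals, the worst-case price of EF1 over all $m$ lies between $\frac32$ [6] and $2$, and the optimal online ratio is undetermined.
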